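\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Prescribed growth of Ramsey numbers]{Prescribed growth of Ramsey numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R(G)$ denote the Ramsey number of a graph $G$. Pavez-Sign\'e, Piga and Sanhueza-Matamala proved that every integer between $n$ and $R(K_n)$ is within a constant factor of $R(G)$ for some connected $n$-vertex graph $G$. We give a one-page proof, with the explicit constant $68$. It uses a single family of graphs and assumes only the two classical bounds on Ramsey numbers of cliques.
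\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $R(G)$ of a graph $G$ is the least $N$ for which a monochromatic copy of $G$ appears whenever the edges of $K_N$ are coloured red and blue. If $G$ has $n$ vertices, then $n\le R(G)\le R(K_n)$, and the upper end of this range is exponential in $n$ by results of Erd\H{o}s~\cite{Erd47} and of Erd\H{o}s and Szekeres~\cite{ES35}.

Pavez-Sign\'e, Piga and Sanhueza-Matamala~\cite[Theorem~1]{PPS23} showed that connected graphs realise every order of magnitude in this range. The purpose of this note is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{theorem}\label{thm:main}
Let $f\colon\mathbb N\to\mathbb N$ satisfy $n\le f(n)\le R(K_n)$ for all $n$. Then for every $n\in\mathbb N$ there is a connected graph $G_n$ on $n$ vertices with
\[
f(n)\le R(G_n)\le 68f(n).
\]
\end{theorem}

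The proof in~\cite{PPS23} attaches a path to $K_{t,t}$ when $f(n)$ is small, and to $K_t$ when $f(n)$ is large. Each construction has its own embedding argument, which starts from the Gerencs\'er--Gy\'arf\'as theorem on paths~\cite{GG67} and links many disjoint bicliques or cliques together. Ahme and Scott~\cite{AS24} extended the theorem to $k$-connected graphs. They also treat two ranges of $f(n)$ separately, joining the additional vertices to $k$ fixed vertices of a biclique or a clique. Both papers rely on a lemma of Conlon, Fox and Sudakov~\cite[Lemma~5.5]{CFS20} on deleting a vertex from a dense graph, which in turn rests on the Erd\H{o}s--Szemer\'edi theorem on unbalanced colourings~\cite{ES72}.

We use one family for the whole range. For $2\le t\le n$, let $F_{n,t}$ consist of a clique $K_t$ and $n-t$ leaves, all attached to the same vertex of the clique. Thus $F_{n,2}$ is a star and $F_{n,n}=K_n$. These graphs are the case $k=1$ of the second construction of Ahme and Scott, and Wigderson~\cite{Wig22} used them earlier to show that deleting a vertex can reduce a Ramsey number by an unbounded factor.

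The simplification comes from comparing $R(F_{n,t+1})$ directly with $R(F_{n,t})$, without estimating either of them. A red $K_{t+1}$ fails to extend to a red $F_{n,t+1}$ only if all its vertices have red degree below $n-1$, and vertices of such low red degree cannot span a red $F_{n,t}$ either. This observation replaces both embedding arguments and the division into ranges. We use neither the vertex-deletion lemma nor the Erd\H{o}s--Szemer\'edi theorem as a black box: the one estimate of this kind that we need is proved in full.

\section{Proof of Theorem~\ref{thm:main}}

All colourings below are red-blue colourings of the edges of a complete graph. The only results we quote are the upper bound of Erd\H{o}s and Szekeres and the lower bound of Erd\H{o}s.

\begin{lemma}[\cite{ES35,Erd47}]\label{lem:classical}
Let $t\ge2$ and $k\ge0$ be integers. Then
\begin{enumerate}
\item a colouring with no red $K_{t+1}$ and no blue $K_{k+1}$ has fewer than $\binom{t+k}{k}$ vertices;\label{it:upper}
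\item $R(K_t)\ge 2^{t/2}$.\label{it:lower}
\end{enumerate}
\end{lemma}

Apart from its constant, the next lemma is due to Conlon, Fox and Sudakov~\cite{CFS20}. We prove it by combining their bound on the degrees with the maximum-clique argument that underlies the Erd\H{o}s--Szemer\'edi theorem~\cite{ES72}.

\begin{lemma}\label{lem:cliques}
For $t\ge2$, a colouring with no red $K_{t+1}$ and no blue $K_t$ has fewer than $33R(K_t)$ vertices.
\end{lemma}

\begin{proof}
Put $r=R(K_t)$. The red neighbourhood of a vertex contains no monochromatic $K_t$, so every red degree is less than $r$. Let $S$ be the vertex set of a largest blue clique, so that $|S|<t$. For each vertex $v$, let
\[
T(v)=\{u\in S: u=v\text{ or }uv\text{ is red}\}.
\]
Each $u\in S$ lies in $T(v)$ for at most $r$ vertices $v$. Hence $\sum_v|T(v)|<tr$, and fewer than $32r$ vertices have $|T(v)|>t/32$.

It suffices to show that there are at most $r$ other vertices. For each of them, $T(v)$ is contained in a subset of $S$ of size $k=\min\{|S|,\lfloor t/32\rfloor\}$. Fix such a subset $T$. The vertices $v$ with $T(v)\subseteq T$ lie outside $S\setminus T$ and are joined in blue to all of $S\setminus T$. By the maximality of $|S|$ they span no blue $K_{k+1}$, so by Lemma~\ref{lem:classical}\ref{it:upper} there are fewer than $\binom{t+k}{k}$ of them. Summing over $T$, we get at most $\binom{|S|}{k}\binom{t+k}{k}\le\binom{2t}{k}^2$ vertices. By the binomial theorem and Lemma~\ref{lem:classical}\ref{it:lower},
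\[
\binom{2t}{k}\le 64^k\Big(1+\frac1{64}\Big)^{2t}\le(64e)^{t/32}<2^{t/4}\le\sqrt r.\qedhere
\]
\end{proof}

We can now compare consecutive members of the family.

\begin{lemma}\label{lem:step}
If $2\le t<n$, then $R(F_{n,t+1})\le 68R(F_{n,t})$.
\end{lemma}

\begin{proof}
Put $m=R(F_{n,t})$, and note that $m\ge n$ and $m\ge R(K_t)$. Suppose that some colouring of $K_{68m}$ has no monochromatic $F_{n,t+1}$. This means that
\begin{equation}\label{eq:star}
\text{a vertex of degree at least $n-1$ in a colour lies in no $K_{t+1}$ of that colour.}
\end{equation}
Any fixed vertex is joined in one colour, say blue, to a set $U$ of $34m$ vertices. By~\eqref{eq:star}, there is no blue $K_t$ in $U$.

Let $L$ be the set of vertices of $U$ whose red degree in $K_{68m}$ is less than $n-1$. Then $L$ contains no red $F_{n,t}$, since this graph has a vertex of degree $n-1$, and no blue $F_{n,t}$, since this graph contains $K_t$. Hence $|L|<m$. By~\eqref{eq:star}, the set $U\setminus L$ contains no red $K_{t+1}$, so Lemma~\ref{lem:cliques} gives $|U\setminus L|<33m$. Thus $|U|<34m$, a contradiction.
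\end{proof}

It remains to choose $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G_1=K_1$. For $n\ge2$, take $G_n=F_{n,t}$, where $t\in\{2,\dots,n\}$ is least with $R(F_{n,t})\ge f(n)$. Such a $t$ exists because $F_{n,n}=K_n$. If $t=2$, then $G_n$ is a star, and $R(G_n)\le2n\le2f(n)$ because every vertex in a colouring of $K_{2n}$ meets $n$ edges of one colour. If $t>2$, then Lemma~\ref{lem:step} and the minimality of $t$ give
\[
R(G_n)\le68R(F_{n,t-1})<68f(n).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\subsection{Gaps}
We have not tried to optimise the constant $68$. It is asked in~\cite{PPS23} whether a factor of $1+o(1)$ suffices when $f(n)\ge4n/3$. The graphs $F_{n,t}$ alone cannot achieve this. Their Ramsey numbers rise from at most $2n$ to at least $2^{n/2}$ in $n-2$ steps, so some step has ratio at least $\sqrt2-o(1)$.

\subsection{Chromatic number and connectivity}
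It is also observed in~\cite{PPS23} that $G_n$ may be required to have chromatic number at least $k$, at the cost of a constant depending on $k$. This follows from our proof by restricting the choice of $t$ to $\{k,\dots,n\}$. Indeed, for $n\ge k\ge2$, Lemma~\ref{lem:step} gives $R(F_{n,k})\le 2\cdot68^{k-2}n$, so the chosen graph contains $K_k$ and satisfies $f(n)\le R(G_n)\le68^{k-1}f(n)$. On the other hand, $F_{n,t}$ has a cut vertex whenever $t<n$, and we do not recover the theorem of Ahme and Scott on $k$-connected graphs.

\end{document}
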